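# A short proof of Shelah's Ramsey theorem with prescribed order of gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved a double exponential bound for the version of Ramsey's theorem in which the order of the consecutive differences of the monochromatic set is prescribed. We give a short, self-contained proof with a better bound. One extremal choice of a set replaces the induction on colours, and no density has to be tracked through a recursion. The same argument also proves and improves the later bound of Conlon, Fox and Sudakov.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$. Let $r(n,c)$ be the least $N$ with the following property. For every colouring of the pairs from $[N]$ with $c$ colours and every linear order $\prec$ on $[n-1]$, there are $x_0<\dots<x_{n-1}$ in $[N]$, all of whose pairs have the same colour, such that
$$
x_j-x_{j-1}<x_k-x_{k-1}\qquad\text{whenever } j\prec k .
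$$

### Previous results

Väänänen asked whether $r(n,c)$ is finite. This was proved by Alon (see [5]) and, independently, by Erdős, Hajnal and Pach [3]. Alon, Shelah and Stacey found unpublished tower-type bounds. The main theorem of Shelah's paper [6] is
$$
r(n,c)\le 2^{(c(n+1)^3)^{cn}}. \tag{S}
$$
Conlon, Fox and Sudakov [1] gave a different proof and obtained
$$
r(n,c)\le 2^{n^{20c}}.
$$
This is the best previous bound that I know of; see also [2, §3.6.2]. Alon conjectured that $r(n,c)$ is exponential in $n$ for fixed $c$. We do not settle that conjecture.

### Results

**Theorem.** For all $n\ge3$ and $c\ge2$:

**(a)** $\ \log_2 r(n,c)\le (cn)^{2n+4}$;

**(b)** $\ \log_2 r(n,c)\le c^3n^{4c+4}\le n^{7c}$.

Part (a) implies (S), because
$$
(cn)^{2n+4}\le(cn)^{4n}\le(cn^3)^{cn}.
$$
The last inequality is clear for $c\ge4$. For $c\in\{2,3\}$ it follows from $(cn)^2\le cn^3$. The cases of (S) outside the theorem are trivial: $r(n,c)=n$ for $n\le2$, and $r(n,1)\le1+\binom n2$ by using the gaps $1,\dots,n-1$.

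For fixed $n$, part (a) is exponential in a power of $c$, whereas the bounds of [6] and [1] are at least double exponential in $c$. Part (b) improves the bound of [1].

### What is new in the proof

Ordering the gaps by putting them on different scales goes back to [6]. Splitting the desired set at its largest gap, and joining the two sides by dependent random choice, comes from [1]. That technique is surveyed in [4], and we include the short calculation that we need.

The obstacle is that a colour which is frequent in a set may be rare in the common neighbourhood where the construction has to continue. Shelah handles this with a lemma on random subtrees and a downward induction on trees, nested inside an induction on the number of colours. Conlon, Fox and Sudakov introduce a five-parameter notion of a "heavy" graph. They prove an embedding lemma for such graphs by tracking densities and interval lengths through the recursion, and must then deal with colours that are not heavy.

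The new step is to choose at the outset a dense set $A$ such that *every coloured pattern occurring in $A$ occurs in every large subset of $A$*. A weighted maximisation, of the kind familiar from increment arguments, gives such a set at once. Majority colours are then computed only in $A$, and all colours are treated alike. The induction hypothesis is just "this pattern occurs in $A$", so losses do not accumulate in the induction.

Section 2 is the complete proof of (a), and hence of Shelah's theorem. Section 3 deduces (b) from the same proposition.

## 2. The proof

Fix $n\ge3$ and $c\ge2$. Let $\ell$ and $p$ be positive integers, to be chosen later, and put
$$
s=2ncp\ell,\qquad \varepsilon=c^{-s-1},\qquad m=\varepsilon^{-2cp},\qquad N=m^{\ell}.
$$
These definitions give
$$
\varepsilon^{s}=N^{-n},\qquad \frac1N\le\varepsilon<\frac1{8c},\qquad N=c^{s(s+1)/n}\le c^{s^2}. \tag{1}
$$

Fix a colouring of the pairs from $[N]$ with colours in $[c]$. A positive integer $g<N$ has *scale* $t\in[\ell]$ if $m^{t-1}\le g<m^t$.

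A *pattern* is a sequence $P=(J_1,\dots,J_h)$ of pairwise disjoint nonempty intervals of $[\ell]$, listed in any order, where $0\le h\le n-1$. For Shelah's theorem only one-point intervals are needed, so the reader may think of a sequence of distinct scales.

An *$i$-copy* of $P$ is a set of points $x_0<\dots<x_h$ in $[N]$ such that all its pairs have colour $i$ and the scale of $x_j-x_{j-1}$ lies in $J_j$ for every $j$. In particular, any single point is an $i$-copy of the empty pattern. A *segment* of $P$ is a possibly empty subsequence of consecutive entries.

**Proposition.** *Let $\mathcal P$ be a nonempty family of at most $p$ patterns, closed under taking segments. There is a map $\chi:[\ell]\to[c]$ with the following property. If $P\in\mathcal P$ and every entry of $P$ meets $\chi^{-1}(i)$, then $P$ has an $i$-copy.*

**Proof.**

**Step 1: choose the set.** For $B\subseteq[N]$, let $\tau(B)$ be the number of pairs $(i,P)\in[c]\times\mathcal P$ such that $B$ contains an $i$-copy of $P$. Choose $A\subseteq[N]$ to maximise
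$$
|A|\,\varepsilon^{2\tau(A)}.
$$
Comparison with $[N]$ shows that the maximum is at least $N\varepsilon^{2cp}=N/m$. So $A$ is nonempty, $\tau(A)\ge1$, and
$$
\varepsilon^2|A|\ge N/m. \tag{2}
$$
By maximality, a set $B$ with $\tau(B)<\tau(A)$ has $|B|\le\varepsilon^2|A|$. Hence:

> $(*)$ If $A$ contains an $i$-copy of $P\in\mathcal P$, then so does every $B\subseteq A$ with $|B|>\varepsilon^2|A|$.

**Step 2: colour the scales.** Let $t\in[\ell]$ and $d=m^{t-1}$. Cut $A$, in increasing order, into groups of $3d$ consecutive elements, ignoring any remainder. Discard the groups of diameter at least $md$. The groups span disjoint intervals of $[N]$, so at most $N/(md)$ are discarded. By $md\le N$ and (2), the number left is at least
$$
\frac{|A|}{3d}-1-\frac{N}{md}\ \ge\ \Bigl(\frac13-2\varepsilon^2\Bigr)\frac{|A|}{d}\ \ge\ \frac{|A|}{4d}.
$$

In each remaining group, let $X$ be the first $d$ elements and $Y$ the last $d$. Then $y-x$ has scale $t$ for all $x\in X$ and $y\in Y$. Label the group with a colour that appears on at least $d^2/c$ of these pairs. Let $\chi(t)$ be a most frequent label, and call the groups with this label *$t$-groups*. There are at least $|A|/(4cd)$ of them.

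**Step 3: join at the largest gap.** Fix a colour $i$. From now on, "copy", "neighbour" and "degree" refer to this colour. We show, by induction on length, that $A$ contains a copy of every $P\in\mathcal P$ whose entries all meet $\chi^{-1}(i)$. This is true for the empty pattern.

Otherwise write $P$ as a concatenation $(L,J,R)$, where $J$ is its highest interval and $L,R$ are possibly empty segments. By induction, $A$ contains copies of $L$ and of $R$. Choose $t\in J$ with $\chi(t)=i$, and put $d=m^{t-1}$. Suppose that $A$ contains no copy of $P$.

*Claim. In each $t$-group, either $X$ has a subset of size at least $\varepsilon d$ with no copy of $L$, or $Y$ has a subset of size at least $\varepsilon d$ with no copy of $R$.*

Consider any copy of $L$ in $X$. Its set of common neighbours in $Y$ contains no copy of $R$, since the two copies together would form a copy of $P$. So we may assume that every copy of $L$ in $X$ has fewer than $\varepsilon d$ common neighbours in $Y$.

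Choose $s$ points of $Y$ uniformly and independently, and let $U$ be the set of their common neighbours in $X$. By convexity,
$$
\mathbb E|U|=\sum_{x\in X}\Bigl(\frac{\deg_Y(x)}{d}\Bigr)^{s}\ge c^{-s}d\ge2\varepsilon d .
$$
A copy of $L$ has at most $n-1$ points, so $X$ contains at most $N^{n-1}$ copies. Each lies in $U$ with probability at most $\varepsilon^s=N^{-n}$. The expected number of copies in $U$ is therefore at most $1/N\le\varepsilon d$. Delete one point from each of them. The remaining set contains no copy of $L$ and has expected size at least $\varepsilon d$. This proves the claim.

One of the two alternatives in the claim holds for at least half of the $t$-groups. Suppose it is the first, and let $B$ be the union of the resulting subsets of the sets $X$. Then
$$
|B|\ge\frac{|A|}{8cd}\cdot\varepsilon d>\varepsilon^2|A|,
$$
so $B$ contains a copy of $L$ by $(*)$. Every gap between consecutive points of this copy has scale below $t$, and so is less than $d$. The sets $X$ of different groups are more than $d$ apart. The copy therefore lies in just one of the chosen subsets, contrary to their choice.

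The second alternative gives the same contradiction with $Y,R$ in place of $X,L$. $\square$

**Proof of Theorem (a).** Take $\ell=cn$, and let $\mathcal P$ consist of all patterns whose entries are one-point intervals. Since $|\mathcal P|\le1+\ell+\dots+\ell^{n-1}$, we may take $p=2\ell^{n-1}$.

The map $\chi$ from the proposition takes some value $i$ on at least $n-1$ scales. List $n-1$ of them as $t_1,\dots,t_{n-1}$, so that $t_j<t_k$ whenever $j\prec k$. The proposition gives an $i$-copy of $(\{t_1\},\dots,\{t_{n-1}\})$. This is a monochromatic set of size $n$ whose gaps are ordered by $\prec$.

Here $s=4\ell^{n+1}$ and $\ell^2\ge9c^2\ge16\log_2c$. So (1) gives
$$
\log_2 r(n,c)\le s^2\log_2c=16\,\ell^{2n+2}\log_2c\le(cn)^{2n+4}. \qquad\square
$$

## 3. The second bound

For (b) we use more scales and fewer patterns.

**Proof of Theorem (b).** Put $b=n-1$ and $\ell=b^c$. For $0\le h\le c$, partition $[\ell]$ into consecutive intervals of length $b^h$, called *$h$-blocks*.

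If $h\ge1$, an $h$-block $K$ is the union of $n-1$ blocks of length $b^{h-1}$. List these as a pattern $P_K=(J_1,\dots,J_{n-1})$, with $J_j$ below $J_k$ whenever $j\prec k$. A copy of $P_K$ in any colour is a monochromatic set of size $n$ whose gaps are ordered by $\prec$.

Let $\mathcal P$ consist of all segments of the patterns $P_K$. The number of patterns $P_K$ is $1+b+\dots+b^{c-1}\le n^{c-1}$, and each has $1+\binom n2\le n^2/2$ segments. We may therefore take $p=\lfloor n^{c+1}/2\rfloor$. Let $\chi$ be the map from the proposition.

We finish with a standard pigeonhole argument. Take the least $h$ for which $\chi$ uses at most $h$ colours on some $h$-block $K$. Such an $h$ exists because $h=c$ qualifies, and clearly $h\ge1$. By minimality, every $(h-1)$-block in $K$ carries at least $h$ colours, and hence all the colours used on $K$. The proposition now gives an $i$-copy of $P_K$ for any $i\in\chi(K)$.

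Here $s=2ncp\ell\le cn^{2c+2}$. Using (1) and $c^3\le3^c\le n^c$, we obtain
$$
\log_2r(n,c)\le s^2\log_2c\le c^3n^{4c+4}\le n^{5c+4}\le n^{7c}. \qquad\square
$$
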